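\documentclass[oneside,english,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Excited random walk on a graph that is not too thin has positive speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Put a cookie on every vertex of a graph. A random walk eats the cookie when it first arrives at the vertex, and its next step is then biased in a preferred direction. Steps from vertices without a cookie are unbiased. The basic question about this process is whether pushes that get used up can still produce a positive speed. Benjamini and Wilson \cite{BW} introduced the model on $\ZZ^{d}$ and showed that they do for $d\geq4$. The cases $d=3$ and $d=2$ are due to Kozma \cite{K03,K05}, and the central limit theorem to B\'erard and Ram\'{\i}rez \cite{BR}. Menshikov, Popov, Ram\'{\i}rez and Vachkovskaia \cite{MPRV} replaced the unbiased steps by those of an elliptic $d$-dimensional martingale with bounded jumps, and their range estimate was extended in \cite{MP} to submartingales with a restriction on the direction of the drift.

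On $\ZZ$ one cookie per vertex is not enough, and one puts several, of total drift $\delta$. Zerner \cite{Z05} proved that the walk is transient exactly when $\delta>1$, and later extended this to strips \cite{Z06}. After work of Mountford, Pimentel and Valle \cite{MPV}, Basdevant and Singh \cite{BS} proved that the speed on $\ZZ$ is positive exactly when $\delta>2$. There is also a literature on trees, see \cite{V,LN,MN}, and a survey \cite{KZ}.

These results on the speed depend heavily on the graph. On $\ZZ^{d}$ the additional coordinates are used to show that the walk visits a higher power of $n$ than $\sqrt{n}$ vertices in $n$ steps. On $\ZZ$ and on trees one uses the fact that an excursion ends at the vertex where it began, which turns the local times into a branching process. Neither is available in general, and we know of no result that says which graphs, or even which Cayley graphs, carry a ballistic excited walk. We show here that it is enough to count cookies.

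A direction on a graph will be a \emph{height function} $h$, which changes by at most $1$ along an edge. We consider elliptic walks $X$ whose height never has a negative drift, and which collect a drift of at least $\lambda(x)$ in their first few visits to $x$ (the precise definition is in \S\ref{sub:model}). The \emph{density} of the cookies is
\[
\delta:=\sup_{r\geq1}\,\inf_{x}\,\frac{1}{2r+1}\sum_{y\in B(x,r)}\lambda(y)\in[0,\infty].
\]

\begin{thm}
\label{thm:graph}Let $X$ be an excited walk on a graph of bounded degree. If $\delta>1$ then $h(X_{n})\to\infty$ almost surely. If $\delta>2$ then there is a constant $v>0$ such that almost surely
\[
\liminf_{n\to\infty}\frac{h(X_{n})}{n}\geq v.
\]
\end{thm}

On $\ZZ$ with identical stacks our $\delta$ is the usual one, so by \cite{Z05,BS} neither constant can be lowered. No symmetry, stationarity or Markov property is assumed. For the original rule the theorem reads as follows.

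\begin{cor*}
Let $h$ be a subharmonic height function on a graph of bounded degree. Let $X$ have drift at least $\lambda>0$ at first visits, and move as a simple random walk otherwise. If for a single $r\geq1$ all balls of radius $r$ have more than $(4r+2)/\lambda$ vertices, then $X$ has positive lower speed. In particular, if $\inf_{x}\#B(x,r)/r\to\infty$ then this holds for every $\lambda>0$.
\end{cor*}

This covers $\ZZ\times H$ for every infinite connected graph $H$ of bounded degree. It covers the wedge $\{(x,y):x\geq0,\,0\leq y\leq f(x)\}$ however slowly $f\geq 0$ increases to infinity, and the walk on $\ZZ^{d}$, $d\geq2$, which is pushed away from the origin (take for $h$ the Euclidean norm). For elliptic nearest neighbour walks on $\ZZ^{d}$, theorem \ref{thm:graph} also shows that the assumptions of \cite{MPRV,MP} on the drift orthogonal to the preferred direction are not needed for positive speed.

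On groups we can say exactly when every excitation is ballistic, and the lower limit becomes a limit. Let $\Gamma$ be a group with a finite symmetric generating set $S\not\ni1$ and word length $|\cdot|$. Let $\phi:\Gamma\to\mathbb{R}$ be a homomorphism, and let $\nu$ be a probability measure on $S$ with $\sum_{g}\nu(g)\phi(g)>0$. Start at the identity, and at each step multiply on the right by an element of $S$, chosen according to $\nu$ at a first visit and uniformly otherwise.

\begin{thm}
\label{thm:group}If $\Gamma$ is not virtually cyclic then there are constants $v,v'>0$ and $\sigma\geq0$ such that
\[
\frac{\phi(X_{n})}{n}\to v,\quad\frac{|X_{n}|}{n}\to v'\quad\textrm{almost surely,}\qquad\frac{\phi(X_{n})-vn}{\sqrt{n}}\Rightarrow N(0,\sigma^{2}),
\]
and $\sigma>0$ when $\nu$ has full support. If $\Gamma$ is virtually cyclic then $|X_{n}|/n\to0$ almost surely whenever $\sum\nu(g)\phi(g)$ is sufficiently small.
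\end{thm}

Both theorems rest on one estimate, for the probability that the walk falls far below its record. Let $T_{b}$ be the first time the height is at least $b$ (so $T_{b}=0$ for $b\leq0$; all these times turn out to be finite), and let
\[
Z_{b}:=b-\min\{h(X_{n}):T_{b}\leq n<T_{b+1}\}
\]
be the depth of the retreat from $b$.

\begin{thm}
\label{thm:retreat}For every $0<\gamma<\delta$ there is a constant $C$ such that for all integers $b\geq0$ and $\ell\geq1$,
\[
\PP(Z_{b}\geq\ell\,|\,\FF_{T_{b-\ell}})\leq C\ell^{-\gamma}.
\]
\end{thm}

Here $\FF_{t}$ is the past at time $t$. On $\ZZ$ with i.i.d.\ stacks, $\delta$ is the exact tail exponent of the lifetime of the associated branching process \cite{KM}. So the exponent found there is available on every graph, where there is no such process.

\subsection{About the proof}

Counting visited vertices cannot work at this level of generality. In a slowly growing wedge the walk may need almost $m^{2}$ steps to be sure of seeing $m$ vertices, so the drift it is guaranteed is hardly larger than the noise. One may try instead to project the walk to $\ZZ$ and compare it with a one-dimensional cookie walk, as Holmes and Salisbury \cite{HS} did for random walks in random environment. The trouble is that the projection eats its cookies at times and places which depend on the whole past.

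We therefore look for a quantity which is indifferent to the order in which cookies are eaten. Let $D_{n}$ be the distance from the current height up to a fixed level just above $b$, and let $d_{n}$ be the drift of the $n$th step. The multiplicative form of the Doob decomposition says that
\[
D_{n}\exp\Big(\sum_{i<n}\frac{d_{i}}{D_{i}}\Big)
\]
is a supermartingale. A cookie at depth $u$ contributes $\lambda/u$ to the sum whenever it is eaten, on the way up or on the way down. Now, a walk which descends against its drift is slow, and by ellipticity it empties a ball at nearly every level it passes. After a retreat of depth $\ell$ the sum is thus about $\delta\log\ell$, and the supermartingale has grown by a factor of $\ell^{\delta}$. This is theorem \ref{thm:retreat}. Such a retreat costs time $\ell^{2}$, so the mean time between records is at most $\sum\ell\cdot\ell^{-\delta}$, and this is where the constant $2$ comes from.

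The additive Doob decomposition, and the use of ellipticity to force the walk to eat, appear in Zerner's proofs of transience \cite{Z05,Z06}. To add up the retreats we work scale by scale, and within a scale split into residue classes which are conditionally independent enough, as is done with odd and even blocks in \cite{K03}. The regeneration times of section \ref{sec:group} are those of \cite{SZ,BR}. The positivity of the drift is used throughout, and we say nothing about cookies of both signs.

\subsection{\label{sub:model}Excited walks on graphs --- notation}

Let $G$ be an infinite connected graph with degrees at most $\Delta$, and let $B(x,r)$ denote the closed ball in the graph distance. A height function is a real function $h$ on the vertices with $|h(x)-h(y)|\leq1$ for neighbours $x,y$. Let $X_{0},X_{1},\dotsc$ be a nearest neighbour path, adapted to a filtration $(\FF_{n})$, which starts at a fixed vertex of height $0$. Write
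\[
Y_{n}:=h(X_{n}),\qquad d_{n}:=\EE(Y_{n+1}-Y_{n}\,|\,\FF_{n}).
\]
We call $X$ an \emph{excited walk} if there are $\kappa\in(0,1]$, $M\in\mathbb{N}$ and a function $\lambda\geq0$ on the vertices such that the following hold almost surely.

\begin{enumerate}
\item $d_{n}\geq0$ for all $n$.
\item If a vertex $x$ is visited at least $M$ times, and $n_{1},\dotsc,n_{M}$ are the first $M$ visits, then $d_{n_{1}}+\dotsb+d_{n_{M}}\geq\lambda(x)$.
\item For every $n$, either $\PP(X_{n+1}=y\,|\,\FF_{n})\geq\kappa$ for all neighbours $y$ of $X_{n}$, or $d_{n}\geq\kappa$.
\end{enumerate}

The alternative in (3) allows an excited step to be degenerate, even deterministic. The corollary is the case $M=1$, $\lambda(x)=\lambda$, $\kappa=\min\{\lambda,1/\Delta\}$.

\subsection{Standard notation and facts}

The letters $C$ and $c$ stand for positive constants whose values may change from line to line. They may depend on $\Delta$, $\kappa$, $M$, on the numbers $\gamma,\beta,r,\epsilon$ fixed below, and on the order $p$ of a moment, but never on a time, a level or the past of the walk. A statement conditioned on $\FF_{s}$, for a stopping time $s$, is made on the event $s<\infty$.

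We use repeatedly the \emph{maximal inequality}: a nonnegative supermartingale ever reaches $u$ times its initial value with probability at most $1/u$. We also use the inequality of von Bahr and Esseen \cite{vBE}: if $\eta_{i}$ are martingale differences and $1\leq p\leq2$, then $\EE|\sum\eta_{i}|^{p}\leq2\sum\EE|\eta_{i}|^{p}$.

\section{Walking against the drift --- the $\ell^{-\delta}$ law}

Fix $0<\gamma<\beta<\delta$, and fix $\epsilon>0$ with $(1-2\epsilon)\beta>\gamma$. By the definition of $\delta$ there is an integer $r\geq1$ such that, with $w:=2r+1$,
\begin{equation}
\sum_{y\in B(x,r)}\lambda(y)\geq\beta w\qquad\textrm{for all }x.\label{eq:ball}
\end{equation}
Let $L:=2M\Delta^{r+1}$.

\begin{lem}
\label{lem:tour}Let $s$ be a stopping time and let $B=B(X_{s},r)$. Given $\FF_{s}$, with probability at least $\kappa^{L}$ one of the following happens:
\begin{enumerate}
\item[(a)] $X_{n}\in B$ and $d_{n}\geq\kappa$ for some $n\in[s,s+L)$;
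\item[(b)] every vertex of $B$ is visited at least $M$ times during $[s,s+L)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ball is connected and has between $2$ and $\Delta^{r+1}$ vertices. Going $M$ times around a spanning tree gives a path in $B$ from $X_{s}$, of length at most $L$, which departs from every vertex at least $M$ times. Suppose the walk has followed this path so far. By (3), either the current drift is at least $\kappa$, which gives (a), or the walk takes the next step of the path with probability at least $\kappa$.
\end{proof}

\begin{lem}
\label{lem:exit}Let $s$ be a stopping time, $a\in\mathbb{R}$, $\ell\geq1$, and let $t$ be the first time $n\geq s$ with $Y_{n}\notin(a,a+\ell)$. Then for every $p\geq1$,
\[
\EE((t-s)^{p}\,|\,\FF_{s})\leq C\ell^{2p}.
\]
Moreover, all $T_{b}$ are almost surely finite.
\end{lem}

\begin{proof}
Let $Q_{n}:=\EE((Y_{n+1}-Y_{n})^{2}\,|\,\FF_{n})\in[d_{n}^{2},1]$. We first claim that for every stopping time $s$,
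\begin{equation}
\EE\Big(\sum_{s\leq n<s+L}Q_{n}\,\Big|\,\FF_{s}\Big)\geq c.\label{eq:var}
\end{equation}
It is enough to see that the sum is at least $c$ in both cases of lemma \ref{lem:tour}. In case (a) one term is at least $\kappa^{2}$. Assume (b) holds and (a) does not. By (\ref{eq:ball}) some $y\in B$ has $\lambda(y)\geq c$. This vertex has been visited $M$ times, so by (2) one of the steps from it had drift at least $c/M$. Hence $y$ has a neighbour which is higher by at least $c/M$. When the walk is at $y$ during $[s,s+L)$ the first alternative of (3) applies, so $Q_{n}\geq\kappa(c/M)^{2}$. This proves (\ref{eq:var}).

We may assume $Y_{s}\in(a,a+\ell)$. For $s\leq n<t$, the conditional mean of the increment of $(Y_{n}-a)^{2}$ is $2(Y_{n}-a)d_{n}+Q_{n}\geq Q_{n}$, and $(Y_{n}-a)^{2}\leq(\ell+1)^{2}$ up to time $t$. Therefore $\EE(\sum_{s\leq n<t}Q_{n}\,|\,\FF_{s})\leq(\ell+1)^{2}$. Apply (\ref{eq:var}) at each of the times $s+kL<t$. Only the last of these blocks extends beyond $t$, so
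\[
c\sum_{k\geq0}\PP(t>s+kL\,|\,\FF_{s})\leq(\ell+1)^{2}+L.
\]
Thus $\EE(t-s\,|\,\FF_{s})\leq C\ell^{2}$. This holds from every stopping time, so Markov's inequality can be iterated. It gives $(t-s)/\ell^{2}$ an exponential tail, and with it all moments.

Finally let $b\geq1$. The height leaves $(-\ell,b)$ almost surely. Until it does, $b+1-Y_{n}$ is a nonnegative supermartingale, so it leaves at the bottom with probability at most $(b+1)/\ell$. Let $\ell\to\infty$.
\end{proof}

\begin{defn*}
For $j\in\ZZ$ the $j$th \textbf{window} is $W_{j}:=(jw-\frac{w}{2},jw+\frac{w}{2}]$, and its \textbf{core} is $(jw-\frac{1}{2},jw+\frac{1}{2}]$. The drift collected in $W_{j}$ before time $n$ is
\[
A_{j}(n):=\sum_{i<n}d_{i}\mathbf{1}\{Y_{i}\in W_{j}\}.
\]
We say that $W_{j}$ has \textbf{paid} by time $n$ if $A_{j}(n)\geq\beta w$.
\end{defn*}

The windows partition the line, and $A_{j}(n)$ is nondecreasing in $n$. The height cannot jump over a core. If $h(x)$ is in the core of $W_{j}$, then all the heights in $B(x,r)$ are in $W_{j}$. Our next goal is to show that most windows pay during a descent.

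\begin{lem}
\label{lem:one}There is an integer $K$ with the following property. Let $s$ be a stopping time with $Y_{s}>jw-\frac{1}{2}$, and let $\zeta$ be the first time $n\geq s$ with $Y_{n}\leq jw-K$. Then
\[
\PP(\zeta<\infty\textrm{ and }W_{j}\textrm{ has not paid by time }\zeta\,|\,\FF_{s})\leq\epsilon.
\]
\end{lem}

\begin{proof}
All probabilities are conditioned on $\FF_{s}$. Let $s_{1}$ be the first time $n\geq s$ at which $Y_{n}$ is in the core of $W_{j}$, and let $s_{i+1}$ be the first such time $n\geq s_{i}+L$. Call $i$ \emph{open} if $s_{i}<\infty$ and $W_{j}$ has not paid by time $s_{i}$. Call an open $i$ \emph{successful} if (a) or (b) of lemma \ref{lem:tour} happens at $s_{i}$. In case (a), $A_{j}$ grows by at least $\kappa$ during $[s_{i},s_{i}+L)$. In case (b), $W_{j}$ has paid by time $s_{i}+L$, because of (2) and (\ref{eq:ball}). So at most $J:=\lceil\beta w/\kappa\rceil$ indices are successful, and lemma \ref{lem:tour} gives
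\begin{equation}
\sum_{i}\PP(i\textrm{ is open})\leq J\kappa^{-L}.\label{eq:open}
\end{equation}

Take $K>L+1$. Let $\mathbf{E}_{i}$ be the event that $s_{i}<\infty$ and that, from time $s_{i}+L$ on, the height descends to $jw-K$ or below without ever exceeding $jw-\frac{1}{2}$. The process $jw+\frac{1}{2}-Y_{n}$ is at most $L+1$ at time $s_{i}+L$. If it starts with the height at most $jw-\frac12$, it is a nonnegative supermartingale up to and including the first time the height exceeds $jw-\frac{1}{2}$. By the maximal inequality,
\[
\PP(\mathbf{E}_{i}\,|\,\FF_{s_{i}})\leq(L+1)/K.
\]

Now suppose $\zeta<\infty$ and $W_{j}$ has not paid by time $\zeta$. The height cannot jump over the core, so $s_{1}<\zeta$. Let $i$ be the last index with $s_{i}<\zeta$. Then $i$ is open, and $\zeta>s_{i}+L$ because $K>L+1$. During $[s_{i}+L,\zeta]$ the height avoids the core and ends below it, so it is below it all along. That is, $\mathbf{E}_{i}$ happens. By (\ref{eq:open}) the probability in the lemma is at most $J\kappa^{-L}(L+1)/K$, and we choose $K$ to make this at most $\epsilon$.
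\end{proof}

\begin{lem}
\label{lem:many}Let $s$ be a stopping time with $Y_{s}>jw-\frac{w}{2}$. For $i\geq1$ let $\zeta_{i}$ be the first time $n\geq s$ with $Y_{n}\leq(j-i)w-K$, and let $\mathbf{U}_{i}$ be the event that $\zeta_{i}<\infty$ and $W_{j-i}$ has not paid by time $\zeta_{i}$. Then for all $n\geq1$,
\[
\PP(\#\{i\leq n:\mathbf{U}_{i}\}\geq2\epsilon n\,|\,\FF_{s})\leq Ce^{-cn}.
\]
\end{lem}

\begin{proof}
Let $k:=K+1$. The times $\zeta_{i}$ are nondecreasing and $\mathbf{U}_{i}\in\FF_{\zeta_{i}}$. If $\zeta_{i}<\infty$ then
\[
Y_{\zeta_{i}}>(j-i)w-K-1\geq(j-i-k)w.
\]
So lemma \ref{lem:one}, applied at time $\zeta_{i}$ to the window $W_{j-i-k}$, gives $\PP(\mathbf{U}_{i+k}\,|\,\FF_{\zeta_{i}})\leq\epsilon$. If $\zeta_{i}=\infty$ then $\mathbf{U}_{i+k}$ does not happen. Similarly $\PP(\mathbf{U}_{i}\,|\,\FF_{s})\leq\epsilon$ for $i\leq k$. Hence along each residue class modulo $k$, the indicators of the $\mathbf{U}_{i}$ are dominated by independent coins with bias $\epsilon$.

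If $2\epsilon n$ of the first $n$ events happen, then in some class a proportion at least $2\epsilon$ happen. Each class has at least $n/k-1$ members, so by Hoeffding's inequality this has probability at most $k\exp(-2\epsilon^{2}(n/k-1))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:retreat}]
We may assume that $\ell$ is large. Let $s:=T_{b-\ell}$. For $s\leq n\leq T_{b+1}$ define
\[
D_{n}:=b+2-Y_{n}>0,\qquad N_{n}:=D_{n}\exp\Big(\sum_{s\leq i<n}\frac{d_{i}}{D_{i}}\Big).
\]
Since $(1-x)e^{x}\leq1$, we have for $s\leq n<T_{b+1}$
\[
\EE(N_{n+1}\,|\,\FF_{n})=N_{n}\Big(1-\frac{d_{n}}{D_{n}}\Big)e^{d_{n}/D_{n}}\leq N_{n}.
\]
So $N$, stopped at $T_{b+1}$, is a positive supermartingale, and $N_{s}=D_{s}\leq\ell+2$.

Let $\zeta$ be the first time $n\geq T_{b}$ with $Y_{n}\leq b-\ell$. The event $Z_{b}\geq\ell$ is the event $\zeta<T_{b+1}$. On it $D_{\zeta}\geq\ell+2\geq D_{s}$, and therefore
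\begin{equation}
\frac{N_{\zeta}}{N_{s}}\geq\exp\Big(\sum_{s\leq i<\zeta}\frac{d_{i}}{D_{i}}\Big).\label{eq:growth}
\end{equation}
It remains to bound the sum from below.

Let $W_{j}$ be the window containing $b$. Apply lemma \ref{lem:many} at time $T_{b}$ with this $j$, and use its notation $\zeta_{i}$, $\mathbf{U}_{i}$. Put
\[
m:=\lfloor(\ell-K)/w\rfloor-1,\qquad n_{0}:=\lceil\log^{2}\ell\rceil<m.
\]
Let $\mathbf{B}$ be the event that $\#\{i\leq n:\mathbf{U}_{i}\}\geq2\epsilon n$ for some $n\geq n_{0}$. As $s\leq T_{b}$, the lemma gives
\begin{equation}
\PP(\mathbf{B}\,|\,\FF_{s})\leq Ce^{-c\log^{2}\ell}.\label{eq:bad}
\end{equation}

Assume now that $\zeta<T_{b+1}$ and that $\mathbf{B}$ did not happen. For $1\leq i\leq m$ the window $W_{j-i}$ is contained in the interval from $b-(i+1)w\geq b-\ell+K$ to $b$. This has three consequences.
\begin{itemize}
\item The height was below the window before time $s$, so $A_{j-i}(s)=0$.
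\item $\zeta_{i}\leq\zeta$, so unless $\mathbf{U}_{i}$ happened, $A_{j-i}(\zeta)\geq\beta w$.
\item $D_{n}\leq(i+1)w+2\leq(i+2)w$ whenever $Y_{n}\in W_{j-i}$.
\end{itemize}
Let $\xi_{i}$ be the indicator that $\mathbf{U}_{i}$ did not happen. The windows are disjoint and all drifts are nonnegative, so the sum in (\ref{eq:growth}) is at least $\beta\sum_{i\leq m}\xi_{i}/(i+2)$. We know that $\xi_{1}+\dotsb+\xi_{n}\geq(1-2\epsilon)n$ for $n\geq n_{0}$, and summation by parts gives
\[
\sum_{i=1}^{m}\frac{\xi_{i}}{i+2}\geq\sum_{n=n_{0}}^{m-1}\frac{(1-2\epsilon)n}{(n+2)(n+3)}\geq(1-2\epsilon)\log\frac{m}{n_{0}}-C.
\]
Hence
\[
N_{\zeta}/N_{s}\geq c(\ell/\log^{2}\ell)^{(1-2\epsilon)\beta}\geq c\ell^{\gamma}.
\]
By the maximal inequality, $N$ grows by such a factor with conditional probability at most $C\ell^{-\gamma}$. Adding (\ref{eq:bad}) proves the theorem.
\end{proof}

\begin{rem*}
The proof never asks which balls were emptied, or whether the same part of the graph was used on the way up and on the way down. This is why the walk may move as it likes in the directions that $h$ does not see.
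\end{rem*}

\section{Excited random walk on a graph}

We now turn depth into time. Let $b\geq0$ be an integer, and note that $Y_{T_{b}}\in[b,b+1)$. Put $t_{b,-1}:=T_{b}$, and for $k\geq0$ let $t_{b,k}$ be the first time $n\geq T_{b}$ with $Y_{n}\notin(b-2^{k},b+1)$. These times increase to $T_{b+1}$ and are eventually equal to it. So
\begin{equation}
T_{b+1}-T_{b}=\sum_{k\geq0}\theta_{b,k},\qquad\theta_{b,k}:=t_{b,k}-t_{b,k-1}.\label{eq:theta}
\end{equation}

\begin{lem}
\label{lem:scale}Let $0<\gamma<\delta$ and $p\geq1$. Then for all $b,k\geq0$,
\[
\EE(\theta_{b,k}^{p}\,|\,\FF_{T_{b-2^{k}}})\leq C2^{(2p-\gamma)k}.
\]
In particular $\sup_{b}\EE(T_{b+1}-T_{b})^{p}<\infty$ whenever $2p<\delta$.
\end{lem}

\begin{proof}
Lemma \ref{lem:exit} gives $\EE(\theta_{b,k}^{p}\,|\,\FF_{t_{b,k-1}})\leq C2^{2pk}$, which settles the case $k=0$. For $k\geq1$ we have $\theta_{b,k}=0$ unless the exit at time $t_{b,k-1}$ was at the bottom. This event is known at time $t_{b,k-1}$ and implies $Z_{b}\geq2^{k-1}$. By theorem \ref{thm:retreat} its probability is at most $C2^{-\gamma k}$ given $\FF_{T_{b-2^{k-1}}}$, and hence also given $\FF_{T_{b-2^{k}}}$. The last claim follows from (\ref{eq:theta}) and Minkowski's inequality, with $\gamma>2p$.
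\end{proof}

\begin{lem}
\label{lem:linear}If $\delta>2$ then $\limsup T_{n}/n\leq C$ almost surely.
\end{lem}

\begin{proof}
Choose $\gamma\in(2,\delta)$, and then $p\in(1,2]$ with $3p-1<\gamma$. Let
\[
\eta_{b,k}:=\theta_{b,k}-\EE(\theta_{b,k}\,|\,\FF_{T_{b-2^{k}}}).
\]
By lemma \ref{lem:scale}, the conditional means which we subtracted add up over $k$ to at most $C\sum_{k}2^{(2-\gamma)k}=:C_{1}$. Therefore
\[
T_{n}\leq C_{1}n+\sum_{k\geq0}\sum_{b<n}\eta_{b,k}.
\]

Fix $k$. The variable $\eta_{b,k}$ is known at time $T_{b+1}$, and $\eta_{b+2^{k}+1,k}$ has mean zero given $\FF_{T_{b+1}}$. So when $b$ runs over a residue class modulo $2^{k}+1$, the $\eta_{b,k}$ are martingale differences. Use convexity to separate the classes, the von Bahr--Esseen inequality in each class, and lemma \ref{lem:scale} for each term. This gives
\[
\EE\Big|\sum_{b<n}\eta_{b,k}\Big|^{p}\leq(2^{k}+1)^{p-1}\cdot2\sum_{b<n}\EE|\eta_{b,k}|^{p}\leq Cn2^{(3p-1-\gamma)k}.
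\]
The exponent is negative, so the $L^{p}$ norms may be summed over $k$, and the double sum has $L^{p}$ norm at most $Cn^{1/p}$. Hence
\[
\PP(T_{n}>(C_{1}+1)n)\leq Cn^{1-p}.
\]
This is summable along the powers of $2$. Since $T_{n}$ is increasing, the Borel--Cantelli lemma gives $\limsup T_{n}/n\leq2(C_{1}+1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:graph}]
Let $\delta>1$. By theorem \ref{thm:retreat} with $\gamma>1$, the probabilities $\PP(Z_{b}\geq\lceil b/2\rceil)$ are summable. So almost surely, for all large $b$,
\[
Y_{n}\geq b/2-1\qquad\textrm{whenever }T_{b}\leq n<T_{b+1}.
\]
All $T_{b}$ are finite, hence $Y_{n}\to\infty$. If $\delta>2$ then for large $b$ the same $n$ also satisfy $n<T_{b+1}\leq Cb$, by lemma \ref{lem:linear}. Thus $\liminf Y_{n}/n\geq c$.
\end{proof}

\section{\label{sec:group}Excited random walk on a group}

Let $X$ be the walk of theorem \ref{thm:group}. In this section constants may depend on $\Gamma$, $S$, $\phi$ and $\nu$. Multiplying $\phi$ by a positive number, we may assume $\max_{S}|\phi|=1$, so that $h:=\phi$ is a height function on the Cayley graph. The drift is $\lambda:=\sum\nu(g)\phi(g)>0$ at first visits and, as $S$ is symmetric, $0$ at all other visits. Hence $X$ is an excited walk with $M=1$ and $\kappa=\min\{\lambda,1/\#S\}$.

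Assume until further notice that $\Gamma$ is not virtually cyclic. A finitely generated group with $\#B(1,r)\leq Cr$ for all $r\geq1$ is virtually cyclic, by a theorem of Justin \cite{J}. So $\delta=\infty$, and theorem \ref{thm:retreat} and lemma \ref{lem:scale} hold with all exponents.

Let $\mathbf{E}$ be the event that $Y_{n}\geq0$ for all $n$. Say that $n\geq1$ is a \textbf{record} if $Y_{i}<Y_{n}$ for all $i<n$, and a \textbf{regeneration} if in addition $Y_{i}\geq Y_{n}$ for all $i\geq n$. At a record $u$, no vertex of height at least $Y_{u}$ has been visited earlier. This gives the following property.
\begin{quote}
$(*)$ If the stopping time $u$ is a record, then $(X_{u}^{-1}X_{u+n})_{n\geq0}$, stopped when its height becomes negative, is independent of $\FF_{u}$ and has the law of $X$ stopped in the same way.
\end{quote}

\begin{lem}
\label{lem:escape}$q:=\PP(\mathbf{E})>0$.
\end{lem}

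\begin{proof}
Pick $g\in S$ with $\nu(g)>0$ and $\phi(g)>0$. Let $j$ be a large integer and $a:=j^{2}$. With positive probability $X_{n}=g^{n}$ for all $n\leq T_{a}$. Condition on this event. The maximal inequality for $a+j+1-Y_{n}$ shows that the height becomes negative during $[T_{a},T_{a+j}]$ with probability at most $(j+1)/a$. If it becomes negative later, then $Z_{b}\geq b-a$ for some $b\geq a+j$. By theorem \ref{thm:retreat} with $\gamma=2$, this has conditional probability at most
\[
\sum_{b\geq a+j}C(b-a)^{-2}\leq C/j.
\]
For large $j$ the two bounds add up to less than $1$.
\end{proof}

\begin{lem}
\label{lem:regen}The first regeneration $\tau$ is almost surely finite and has moments of all orders.
\end{lem}

\begin{proof}
Let $u_{1}$ be the first record. Given $u_{i}<\infty$, let $u_{i}'$ be the first time $n>u_{i}$ with $Y_{n}<Y_{u_{i}}$, and let $u_{i+1}$ be the first record after $u_{i}'$. It is finite whenever $u_{i}'$ is, because all $T_{b}$ are finite. No record between $u_{i}$ and $u_{i}'<\infty$ is a regeneration, so $\tau=u_{i}$ for the first $i$ with $u_{i}'=\infty$. By $(*)$, $\PP(u_{i}<\infty)=(1-q)^{i-1}$. In particular $\tau<\infty$.

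When $u_{i}'<\infty$, let $H_{i}$ be the maximum of $Y_{n}-Y_{u_{i}}$ over $u_{i}\leq n\leq u_{i}'$. If the original walk reaches height $x\geq1$ before its height becomes negative, and it does become negative, then $Z_{b}\geq b$ for some $b\geq\lfloor x\rfloor$. So by $(*)$ and theorem \ref{thm:retreat}, for every $\gamma>1$,
\[
\PP(u_{i}'<\infty,\,H_{i}\geq x\,|\,\FF_{u_{i}})\leq Cx^{1-\gamma}.
\]
Therefore $\EE\big((H_{i}+1)^{p};\,u_{i}'<\infty\big)\leq C(1-q)^{i-1}$ for every $p$. Since
\[
0<Y_{\tau}\leq1+\sum_{i}(H_{i}+1)\mathbf{1}\{u_{i}'<\infty\},
\]
Minkowski's inequality shows that $Y_{\tau}$ has all moments.

Finally, $\tau$ is a record, so $Y_{\tau}<b$ implies $\tau<T_{b}$. Lemma \ref{lem:scale} gives $\EE T_{b}^{p}\leq Cb^{p}$. With $b=\lceil\sqrt{t}\rceil$ we get, for every $p\geq1$ and $t\geq1$,
\[
\PP(\tau>t)\leq\PP(Y_{\tau}\geq b)+\PP(T_{b}>t)\leq Ct^{-p/2}.\qedhere
\]
\end{proof}

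\begin{proof}[Proof of theorem \ref{thm:group}]
Let $\tau_{1}<\tau_{2}<\dotsb$ be the regenerations. Fix a path $\pi$ of length $n$ which ends in a record. Consider the event that $X$ follows $\pi$ and never goes below $Y_{n}$ afterwards. On this event, $\pi$ alone determines which times before $n$ are regenerations. Consequently, the event that $X$ follows $\pi$ and $\tau_{k}=n$ is either this event or empty. By $(*)$, given $\tau_{k}$ and the path up to it, $(X_{\tau_{k}}^{-1}X_{\tau_{k}+i})_{i\geq0}$ has the law $\PP(\,\cdot\,|\,\mathbf{E})$.

It follows that all $\tau_{k}$ are finite, and that the pairs
\[
(\tau_{k+1}-\tau_{k},\ X_{\tau_{k}}^{-1}X_{\tau_{k+1}}),\qquad k\geq1,
\]
are independent, each distributed as $(\tau,X_{\tau})$ given $\mathbf{E}$. By lemmas \ref{lem:escape} and \ref{lem:regen} their lengths have all moments. Hence $\tau_{k+1}-\tau_{k}=o(\sqrt{k})$ almost surely, and what happens between regenerations can be ignored in all three limits. Put
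\[
v:=\frac{\EE(Y_{\tau}\,|\,\mathbf{E})}{\EE(\tau\,|\,\mathbf{E})}>0,\qquad\sigma^{2}:=\frac{\EE((Y_{\tau}-v\tau)^{2}\,|\,\mathbf{E})}{\EE(\tau\,|\,\mathbf{E})}.
\]
The strong law of large numbers gives $Y_{n}/n\to v$. The central limit theorem for the sums $Y_{\tau_{k}}-v\tau_{k}$, with Anscombe's theorem for the random number of terms, gives $(Y_{n}-vn)/\sqrt{n}\Rightarrow N(0,\sigma^{2})$. The sequence $X_{\tau_{1}}^{-1}X_{\tau_{k}}$ is a random walk on $\Gamma$ with i.i.d.\ steps of integrable length, so by Kingman's subadditive theorem $|X_{\tau_{k}}|/k$ converges to a constant. Hence $|X_{n}|/n$ converges to a constant $v'$, and $v'\geq v$ because $|X_{n}|\geq Y_{n}$.

Suppose $\nu$ has full support, and pick $g\in S$ with $\phi(g)>0$. Given $\mathbf{E}$, the steps up to time $\tau$ are $(g)$ with positive probability, and also $(g,g^{-1},g,g)$ with positive probability. The ratio $Y_{\tau}/\tau$ is different in these two cases, so $\sigma>0$.

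We are left with virtually cyclic $\Gamma$. Let $\langle g\rangle$ have finite index. Then $\phi(g)\neq0$, since otherwise $\phi$ would have a finite image and would vanish. Examining each coset separately, we find a constant $C_{2}$, independent of $\nu$, such that
\[
\#\{x:|\phi(x)|\leq t\}\leq C_{2}(t+1)\quad\textrm{for all }t\geq0,\qquad|x|\leq C_{2}(|\phi(x)|+1)\quad\textrm{for all }x.
\]
The process $Y_{n}':=Y_{n}-\lambda\,\#\{X_{0},\dotsc,X_{n-1}\}$ is a martingale with bounded increments, so $Y_{n}'=o(n)$ almost surely. On the other hand,
\[
\max_{i\leq n}|Y_{i}|\leq\max_{i\leq n}|Y_{i}'|+\lambda C_{2}\Big(\max_{i\leq n}|Y_{i}|+1\Big).
\]
If $\lambda C_{2}<1$ this gives $Y_{n}=o(n)$, and so $|X_{n}|=o(n)$.
\end{proof}

\end{document}
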